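\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\cx}{\mathbin{\square}}
\newcommand{\Cat}[1]{#1\text{-}\mathbf{Cat}}
\newcommand{\PsCat}[1]{#1\text{-}\mathbf{PsCat}}
\newcommand{\GrCat}[1]{#1\text{-}\mathbf{GrCat}}
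\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Comod}{Comod}

\begin{document}

\title[Cohen-Montgomery duality for Hopf algebras]
{2-categorical Cohen-Montgomery duality for Hopf algebras and Hopf monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bialgebra $H$ over a field we consider categories whose objects form a coalgebra, equipped either with an $H$-action or with an $H$-grading. We construct a strict 2-adjunction between the resulting 2-categories by orbit categories and smash products, and prove that it is a biequivalence if and only if $H$ has an antipode. This is an instance of a necessary and sufficient condition for monads on equipments. The condition also yields the duality for a large class of Hopf monads, for groupoids acting on enriched categories, and for pseudo-actions. For a group it gives Asashiba's 2-categorical Cohen-Montgomery duality.
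\end{abstract}

\maketitle

\section{Introduction}

We fix a commutative ring $\kk$, which is taken to be a field whenever a bialgebra over $\kk$ appears.

Cohen and Montgomery \cite{CM} showed that, for a group $G$ of order $n$, an algebra $A$ acted on by $G$ and an algebra $B$ graded by $G$ satisfy
\begin{equation}\label{eq:CM}
(A*G)\#G\cong M_n(A),\qquad (B\#G)*G\cong M_n(B).
\end{equation}
Asashiba lifted this to the 2-categories $\Cat G$ of small $\kk$-categories with a $G$-action and $\GrCat G$ of small $G$-graded $\kk$-categories.

\begin{thm}[{\cite[Theorem 7.5]{Asa}}]\label{thm:Asa}
For every group $G$ the orbit $2$-functor $?/G\colon\Cat G\to\GrCat G$ and the smash $2$-functor $?\#G$ form a strict $2$-adjunction, and both are biequivalences.
\end{thm}

These results have been extended in two directions.
\begin{enumerate}
\item[(a)] Keep the 2-categorical statement, and vary the actions or the gradings.
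\item[(b)] Replace $G$ by a Hopf algebra $H$.
\end{enumerate}
In direction (a), pseudo-actions of a group are treated in \cite{Asa2}, and bimodules in \cite{AP}. Tamaki \cite{Ta} lets a small category act on enriched categories and obtains an adjunction. Davies \cite{Da} obtains a 2-equivalence for categories with shifts that are graded by a group homomorphism.

In direction (b), \eqref{eq:CM} was extended to finite-dimensional $H$ in \cite{BM,VdB}. The infinite-dimensional versions in \cite{BM,Ko,DVZ} concern one algebra at a time and involve a suitable dual of $H$. Wong \cite{Wo} constructs the orbit category for a bialgebra acting on an internal category in the sense of Aguiar \cite{Ag}, and recovers that category as the coinvariants. He assumes that the coalgebra of objects is cocommutative, and does not consider 2-morphisms.

This leaves the following questions.
\begin{enumerate}
\item[(i)] Does Theorem \ref{thm:Asa} hold for an arbitrary Hopf algebra?
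\item[(ii)] Exactly when is the adjunction between actions and gradings a biequivalence?
\end{enumerate}
In Theorem \ref{thm:Asa} the group permutes objects, and the objects of $\kk\#G$ are the elements of $G$. For (i) we therefore let the objects of a category form an arbitrary coalgebra, as in \cite{Ag}. An ordinary $\kk$-category is the case of a coalgebra spanned by group-like elements. We write $\Cat H$ and $\GrCat H$ for the 2-categories of such categories with an action and with a coaction of $H$; they are described explicitly in \S\ref{sub:explicit}. Our answer to (i) is the following.

\begin{thm}\label{thm:Hopf}
Let $H$ be a bialgebra over a field.
\begin{enumerate}
\item There is an orbit $2$-functor $?/H\colon\Cat H\to\GrCat H$, strictly left $2$-adjoint to a smash $2$-functor $?\#H$.
\item Either of them is a biequivalence if and only if $H$ is a Hopf algebra.
\item If $H$ is a Hopf algebra, then $\GrCat H$ is also biequivalent to the $2$-category of categories with a pseudo-action of $H$.
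\end{enumerate}
\end{thm}

Here $H$ may be infinite-dimensional and non-cocommutative. It need not have an integral, and its antipode need not be bijective. Both isomorphisms in \eqref{eq:CM} extend to this generality (Corollary \ref{cor:matrix}), and coalgebras of objects cannot be dispensed with (Remark \ref{rmk:forced}).

To answer (ii) we replace $G\times{?}$ and $H\ox{?}$ by a monad $T$ on an equipment, and take the following steps:
\begin{itemize}
\item to construct orbit categories and smash products for every \emph{admissible} monad (Definition \ref{dfn:adm});
\item to isolate a condition on $T$ that involves no categories, the \emph{Galois} condition (Definition \ref{dfn:Galois}); and
\item to prove the next result, whose precise form is Theorem \ref{thm:main}.
\end{itemize}

\begin{thm}\label{thm:general}
For every admissible monad $T$ the $2$-functor $?/T$ is strictly left $2$-adjoint to $?\#T$. They are biequivalences if and only if $T$ is Galois.
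\end{thm}

We verify the Galois condition for groupoids acting on enriched categories (Theorem \ref{thm:groupoid}); this contains Theorem \ref{thm:Asa} over every commutative ring. We also verify it for every conservative left Hopf monad that preserves coreflexive equalizers on a regular monoidal category (Theorem \ref{thm:monad}). This covers braided Hopf algebras and Hopf categories. The duality for bimodules of \cite{AP} is not considered here.

Several of our tools are known. Our $T$-graded categories are the generalized multicategories of Burroni, in the form given by Cruttwell and Shulman \cite{CS}, who list monoid-graded categories among the examples. The two universal properties in sections 3 and 4 adapt Hermida's classification of lax morphisms by multicategories \cite{He}; see also \cite{Ch,St}. Degree adjusters and the four comparison functors come from \cite{Asa}, and section 7 uses Power's strictification \cite{Po}. For sets the Galois condition says that the associativity square of an action is a pullback, a property related to groups in \cite{CFPS,FGPT}. What we believe to be new is the criterion for the duality, together with the duality itself for Hopf algebras and Hopf monads.

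All 2-categories and 2-functors are strict. A \emph{biequivalence} is a 2-functor that induces equivalences of Hom categories and reaches every object up to equivalence. This is the weak sense of ``2-equivalence'' used in \cite{Asa}.

Section 2 defines $\Cat T$. Sections 3 and 4 construct orbit categories and smash products. Section 5 defines $\GrCat T$ and states the main theorem, which is proved in section 6. Section 7 treats pseudo-actions, section 8 groups and groupoids, and section 9 Hopf monads and Hopf algebras.

\section{The 2-category $\Cat T$}

\subsection{Equipments}

We recall some facts from \cite[\S\S2, 4, 6]{Sh}. A (pseudo) double category $\XX$ has \emph{objects}, \emph{maps} between objects, $(Y,X)$-\emph{bimodules} for objects $Y,X$, and \emph{cells}. A cell $\phi\colon M\to M'$ from a $(Y,X)$-bimodule to a $(Y',X')$-bimodule lies \emph{over} a pair $(g,f)$ of maps $g\colon Y\to Y'$ and $f\colon X\to X'$. Composition of maps, and of cells, is written by juxtaposition.

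A $(Z,Y)$-bimodule $N$ and a $(Y,X)$-bimodule $M$ have a product $N\odot M$. Cells over $(h,g)$ and $(g,f)$ have a product over $(h,f)$. We denote the unit bimodule of $X$ again by $X$, and the cell $X\to X'$ over $(f,f)$ induced by a map $f$ again by $f$. Associativity and unit constraints are suppressed.

A cell $p\colon M\to M'$ over $(g,f)$ is \emph{cartesian} if each cell into $M'$ over $(gg',ff')$ equals $p\chi$ for a unique $\chi$ over $(g',f')$. \emph{Opcartesian} cells are defined dually. From now on $\XX$ is an \emph{equipment}: for all $M'$ and $(g,f)$ there is a cartesian cell $M'(g,f)\to M'$ over $(g,f)$. Then $M'(g,1)\cong Y'(g,1)\odot M'$, and there is an opcartesian cell $M\to M\odot X'(f,1)$ over $(1,f)$. Hence a cell $\phi\colon M\to M'$ over $(g,f)$ factors uniquely as
\[
M\longrightarrow M\odot X'(f,1)\xrightarrow{\ \hat\phi\ }Y'(g,1)\odot M'\longrightarrow M'
\]
with $\hat\phi$ over $(1,1)$. We call $\hat\phi$ the \emph{mate} of $\phi$, and say that $\phi$ is \emph{exact} if $\hat\phi$ is invertible.

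\begin{lem}\label{lem:exact}
A cell over $(1,f)$ is exact if and only if it is opcartesian. Exact cells are closed under composition and under $\odot$, and are preserved by strong double functors.
\end{lem}

\begin{proof}
The first statement follows from the factorization. Let $\phi$ be as above, let $\chi\colon M'\to M''$ lie over $(g',f')$, and let $\phi'\colon N\to N'$ lie over $(h,g)$. Up to canonical isomorphisms the mates of $\chi\phi$ and $\phi'\odot\phi$ are
\[
(Y'(g,1)\odot\hat\chi)(\hat\phi\odot X''(f',1))
\quad\text{and}\quad
(\hat\phi'\odot M')(N\odot\hat\phi).
\]
Finally, strong double functors preserve cartesian and opcartesian cells \cite[\S6]{Sh}, hence mates.
\end{proof}

\begin{exm}\label{exm:equip}
Let $(\cV,\ox,\one)$ be a monoidal category.

(1) Suppose that $\cV$ has coproducts, preserved by $\ox$ in each variable. The equipment $\Mat(\cV)$ has sets as objects and matrices $M=(M(y,x))$ of objects of $\cV$ as bimodules, with matrix multiplication as $\odot$. A cell over $(g,f)$ is a family $M(y,x)\to M'(gy,fx)$. Its mate has the components
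\[
\coprod_{fx=x'}M(y,x)\longrightarrow M'(gy,x').
\]

(2) Call $\cV$ \emph{regular} if it has coreflexive equalizers, preserved by $\ox$ in each variable. Vector spaces are an example. The equipment $\Comod(\cV)$ has comonoids as objects, bicomodules as bimodules, and the cotensor product $\cx$ as $\odot$ (see \cite[Chapter 2]{Ag}). A cell over $(g,f)$ is a morphism colinear along the comonoid maps $g$ and $f$. We have $M'(g,f)=Y\cx_{Y'}M'\cx_{X'}X$, and $M\odot X'(f,1)$ is $M$ with its right coaction pushed forward along $f$. If $\lambda$ is the left coaction of $M$, then
\[
\hat\phi=(Y\ox\phi)\lambda\colon M\longrightarrow Y\cx_{Y'}M'.
\]
\end{exm}

\subsection{Categories in an equipment}

A \emph{category} $\cC=(X,C)$ in $\XX$ is an $(X,X)$-bimodule $C$ with cells $c\colon C\odot C\to C$ and $u\colon X\to C$ over $(1,1)$ that satisfy the monoid axioms. For cells $\phi'\colon M'\to C$ over $(z,y)$ and $\phi\colon M\to C$ over $(y,x)$ we put
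\[
\phi'*\phi:=c(\phi'\odot\phi),\qquad 1_x:=ux.
\]
The operation $*$ is associative with units $1_x$. Juxtaposition binds more tightly than $*$. A cell $\theta$ over $(y,x)$ from a unit bimodule to $C$ is an \emph{arrow} $x\to y$, and invertibility of arrows refers to $*$. We have $(\phi'*\phi)(\chi'\odot\chi)=\phi'\chi'*\phi\chi$. In particular, for an arrow $\theta$ and a cell $\chi$ over $(g,f)$,
\begin{equation}\label{eq:whisker}
(\theta*\phi)\chi=\theta g*\phi\chi,\qquad
(\phi*\theta)\chi=\phi\chi*\theta f.
\end{equation}

A \emph{functor} $F\colon(X,C)\to(Y,D)$ is a cell $C\to D$ over a pair $(F_0,F_0)$ with $Fc=F*F$ and $Fu=1_{F_0}$. It is \emph{fully faithful} if it is cartesian. A \emph{natural transformation} $F\To F'$ is an arrow $\theta\colon F_0\to F'_0$ with $\theta*F=F'*\theta$. These form a 2-category $\mathbf{Cat}(\XX)$. In Example \ref{exm:equip} its objects are the small $\cV$-enriched categories in case (1), and the internal categories of \cite{Ag} in case (2).

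\begin{lem}\label{lem:ff}
Let $F\colon(X,C)\to(Y,D)$ be a functor.
\begin{enumerate}
\item If $F$ is an equivalence in $\mathbf{Cat}(\XX)$, then it is fully faithful.
\item If $F$ is fully faithful and $\theta$ is an arrow with $F\theta$ invertible, then $\theta$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Complete $F$ to an adjoint equivalence with unit $\alpha\colon\id\To F'F$ and counit $\beta$. Given $\phi\colon M\to D$ over $(F_0y,F_0x)$, put $\chi:=\alpha^{-1}y*F'\phi*\alpha x$. Then $F\chi=\beta F_0y*FF'\phi*\beta^{-1}F_0x=\phi$. By the naturality of $\alpha$, every lift of $\phi$ over $(y,x)$ is given by this formula.

(2) Lift $(F\theta)^{-1}$. By the uniqueness of lifts, the result is inverse to $\theta$.
\end{proof}

\subsection{$T$-categories and equivariant functors}

A \emph{monad} on $\XX$ is a strong double functor $T\colon\XX\to\XX$ with natural transformations $\eta\colon\id\to T$ and $\mu\colon T^2\to T$ satisfying the monad laws. Their components are maps on objects and cells on bimodules, compatible with $\odot$ and with units. We identify $T(N\odot M)$ with $TN\odot TM$, and likewise for units. Subscripts of $\eta$ and $\mu$ are mostly omitted.

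\begin{dfn}\label{dfn:adm}
$T$ is \emph{admissible} if $\mu_M\colon T^2M\to TM$ is exact for every bimodule $M$.
\end{dfn}

Until the end of section 7, $T$ is an admissible monad. The reader may keep in mind $T=G\times{?}$ on matrices of $\kk$-modules.

A \emph{$T$-object} is an object $X$ with a map $a\colon TX\to X$ such that $a\eta=1$ and $a\mu=a\,Ta$. A \emph{$T$-bimodule} is a bimodule $P$ between $T$-objects with a cell $a\colon TP\to P$ over $(a,a)$ satisfying the same equations. Units and products of $T$-bimodules are $T$-bimodules. The object $TX$ always carries the action $\mu$.

For a map $\phi$ into a $T$-object, or a cell $\phi$ into a $T$-bimodule, we put
\[
\phi^+:=a\,T\phi.
\]
If the domain also has an action and $\phi a=\phi^+$, we call $\phi$ \emph{$T$-linear}. A $T$-linear cell is required to lie over $T$-linear maps. Naturality and the action laws give
\begin{equation}\label{eq:plus}
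\begin{gathered}
\phi^+\eta=\phi,\qquad \phi^+\mu=\phi^{++},\qquad (\phi\chi)^+=\phi^+T\chi,\\
(\phi'\odot\phi)^+=\phi'^+\odot\phi^+,\qquad
(\xi\phi)^+=\xi\phi^+\ \text{ for $T$-linear }\xi.
\end{gathered}
\end{equation}
We use \eqref{eq:whisker} and \eqref{eq:plus} without further comment.

\begin{dfn}\label{dfn:TCat}
$T$ induces a 2-monad on $\mathbf{Cat}(\XX)$. We define $\Cat T$ to be the 2-category of its strict algebras and lax morphisms.
\begin{itemize}
\item An object, or \emph{$T$-category}, is a category $(X,C)$ in which $C$ is a $T$-bimodule over the $T$-object $X$ and $c,u$ are $T$-linear. Thus $(\phi'*\phi)^+=\phi'^+*\phi^+$ and $(1_x)^+=1_{x^+}$.
\item A 1-morphism, or \emph{equivariant functor}, is a functor $E$ with an arrow $\rho\colon E_0^+\to E_0a$ such that
\begin{equation}\label{eq:equiv}
\rho*E^+=Ea*\rho,\qquad \rho\eta=1_{E_0},\qquad \rho\mu=\rho\,Ta*\rho^+.
\end{equation}
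\item A 2-morphism $(E,\rho)\To(E',\rho')$ is a natural transformation $\theta\colon E\To E'$ with $\theta a*\rho=\rho'*\theta^+$.
\item 1-morphisms compose by $(E',\rho')(E,\rho)=(E'E,\ E'\rho*\rho'\,TE_0)$, and 2-morphisms compose as natural transformations.
\end{itemize}
We call $(E,\rho)$ \emph{strict} if $\rho$ is an identity, so that $E$ is $T$-linear. The strict functors form a full subcategory $\Str(\cC,\cD)$ of $\Cat T(\cC,\cD)$.
\end{dfn}

We do not require $\rho$ to be invertible. By Theorem \ref{thm:main} this is automatic whenever the duality holds, in particular for groups. A 2-morphism is invertible as soon as it is invertible as an arrow.

\section{Orbit categories}

\subsection{$T$-graded categories}

\begin{dfn}[cf.\ {\cite[\S4]{CS}}]
A \emph{$T$-graded category} $\cB=(X,B)$ is an $(X,TX)$-bimodule $B$ with cells $m\colon B\odot TB\to B$ over $(1,\mu)$ and $e\colon X\to B$ over $(1,\eta)$ such that
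\[
m(m\odot\mu_B)=m(B\odot Tm),\qquad m(e\odot\eta_B)=\id_B=m(B\odot Te).
\]
A \emph{homomorphism} $(X,B)\to(X',B')$ is a cell $W\colon B\to B'$ over a pair $(W_0,TW_0)$ with $Wm=m(W\odot TW)$ and $We=eW_0$.
\end{dfn}

For $T=G\times{?}$, the entry $B(y,(g,x))$ is the module of morphisms $x\to y$ of degree $g$.

\begin{dfn}
A \emph{representation} of $\cB$ in a $T$-category $\cD=(Y,D)$ is a map $f_0\colon X\to Y$ with a cell $f\colon B\to D$ over $(f_0,f_0^+)$ such that
\[
fm=f*f^+,\qquad fe=1_{f_0}.
\]
A morphism $f\to f'$ is an arrow $\theta\colon f_0\to f_0'$ with $\theta*f=f'*\theta^+$. These form a category $\Rep(\cB,\cD)$.
\end{dfn}

\subsection{The orbit category and its universal property}

\begin{dfn}
Let $\cC=(X,C)$ be a $T$-category. Put $B:=C(1,a)$, with cartesian cell $p\colon B\to C$ over $(1,a)$. The cell $p*p^+$ lies over $(1,a\,Ta)=(1,a\mu)$, and $u$ lies over $(1,a\eta)$. So there are unique $m$ over $(1,\mu)$ and $e$ over $(1,\eta)$ with
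\[
pm=p*p^+,\qquad pe=u.
\]
We call $\cC/T:=(X,B)$ the \emph{orbit category} of $\cC$.
\end{dfn}

\begin{lem}
$\cC/T$ is a $T$-graded category, and $p\in\Rep(\cC/T,\cC)$.
\end{lem}

\begin{proof}
The two sides of each axiom lie over the same pair of maps, so we may compare them after applying $p$. Both sides of the associative law become $p*p^+*p^{++}$, and all three terms of the unit law become $p$.
\end{proof}

Define $j\colon C\to B$ over $(1,\eta)$ and $\psi\colon TX\to B$ over $(a,1)$ by
\[
pj=\id_C,\qquad p\psi=1_a.
\]

\begin{prp}\label{prp:orbit}
For every $T$-category $\cD$ the assignments $f\mapsto(fj,f\psi)$ and $\theta\mapsto\theta$ define an isomorphism of categories
\[
\Rep(\cC/T,\cD)\cong\Cat T(\cC,\cD).
\]
Its inverse sends $(E,\rho)$ to $Ep*\rho$. It commutes with composition by strict functors $\cD\to\cD'$.
\end{prp}

\begin{proof}
We have the following identities.
\begin{align*}
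ju&=e=\psi\eta, & jc&=m(j\odot\eta_Bj),\\
m(\psi\odot Tj)&=m(ja\odot\eta_B\psi), & \psi\mu&=m(\psi\,Ta\odot T\psi),\\
\id_B&=m(jp\odot\eta_B\psi).
\end{align*}
Indeed, in each of them the terms lie over the same pair of maps, and $p$ sends them to $u$, $c$, $a$, $1_{a\mu}$ and $p$, respectively.

Let $f$ be a representation, $E:=fj$ and $\rho:=f\psi$. Applying $f$ to the first four identities shows that $E$ is a functor and that \eqref{eq:equiv} holds. The fifth gives $f=Ep*\rho$.

Conversely, let $(E,\rho)$ be an equivariant functor and $f:=Ep*\rho$. Then $fe=1_{E_0}$, $fj=E*\rho\eta=E$ and $f\psi=\rho$. Composing the first equation of \eqref{eq:equiv} with $Tp$, which lies over $(1,Ta)$, gives $\rho*E^+Tp=Ep^+*\rho\,Ta$. Therefore
\begin{equation}\label{eq:key}
\rho*f^+=\rho*E^+Tp*\rho^+=Ep^+*\rho\,Ta*\rho^+=Ep^+*\rho\mu.
\end{equation}
Hence $f*f^+=Ep*Ep^+*\rho\mu=Epm*\rho\mu=fm$, and $f$ is a representation.

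If $\theta*f=f'*\theta^+$, then composition with $j$ and with $\psi$ gives $\theta*E=E'*\theta$ and $\theta a*\rho=\rho'*\theta^+$. Conversely these two equations give
\[
\theta*Ep*\rho=E'p*\theta a*\rho=E'p*\rho'*\theta^+.
\]
The last statement is clear from the formula $f\mapsto(fj,f\psi)$.
\end{proof}

\section{Smash products}

\subsection{Generating cells}

Let $P$ be a $T$-bimodule between the $T$-objects $TX$ and $A$. We say that a cell $\xi\colon M\to P$ over $(\eta,w)$ \emph{generates} $P$ if $\xi^+$ is exact.

\begin{lem}\label{lem:gen}
Suppose that $\xi$ generates $P$. Let $N$ be a $T$-bimodule and $g,f$ be $T$-linear maps. Then $\phi\mapsto\phi\xi$ is a bijection from the $T$-linear cells $P\to N$ over $(g,f)$ to the cells $M\to N$ over $(g\eta,fw)$.
\end{lem}

\begin{proof}
The cell $\xi^+$ lies over $(1,w^+)$, so $\xi^+$ and $T(\xi^+)$ are opcartesian. Injectivity follows from $\phi\xi^+=(\phi\xi)^+$.

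Let $\chi$ lie over $(g\eta,fw)$. Then $\chi^+$ lies over $(g,fw^+)$, so $\chi^+=\phi\xi^+$ for a cell $\phi$ over $(g,f)$. Composition with $\eta$ gives $\chi=\phi\xi$. Moreover
\[
\phi a\,T(\xi^+)=\phi\xi^+\mu=\chi^+\mu=\chi^{++}=\phi^+T(\xi^+),
\]
and therefore $\phi a=\phi^+$.
\end{proof}

\subsection{The smash product and its universal property}

Let $\cB=(X,B)$ be a $T$-graded category. Put $L:=TB\odot(TX)(\mu,1)$, a $(TX,TX)$-bimodule, with opcartesian cell $\kappa\colon TB\to L$ over $(1,\mu)$. The cell $T\kappa$ is opcartesian over $(1,T\mu)$, and $\kappa\mu_B$ lies over $(\mu,\mu\,T\mu)$. So there is a unique $a\colon TL\to L$ over $(\mu,\mu)$ with
\[
a\,T\kappa=\kappa\mu_B.
\]
This makes $L$ a $T$-bimodule, because $a\eta\kappa=\kappa$ and
\[
a\mu\,T^2\kappa=\kappa\mu_B\mu_{TB}=\kappa\mu_B\,T\mu_B=a\,Ta\,T^2\kappa.
\]

Put $i:=\kappa\eta_B\colon B\to L$, a cell over $(\eta,1)$. Then $i^+=\kappa$, $i^{++}=\kappa\mu$ and $i^{+++}=\kappa\mu\mu$. These cells are exact because $T$ is admissible. By Lemma \ref{lem:exact} the cells
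\[
i,\qquad i\odot i^+,\qquad i\odot i^+\odot i^{++}
\]
generate $L$, $L\odot L$ and $L\odot L\odot L$, respectively.

\begin{dfn}
Let $c\colon L\odot L\to L$ be the unique $T$-linear cell over $(1,1)$ with $c(i\odot i^+)=im$, and let $u:=(ie)^+$. We call $\cB\#T:=(TX,L)$ the \emph{smash product} of $\cB$ and $T$.
\end{dfn}

\begin{prp}\label{prp:smash}
$\cB\#T$ is a $T$-category and $i\in\Rep(\cB,\cB\#T)$. For every $T$-category $\cD$ the assignments $F\mapsto Fi$ and $\tau\mapsto\tau\eta$ define an isomorphism of categories
\[
\Str(\cB\#T,\cD)\cong\Rep(\cB,\cD).
\]
\end{prp}

\begin{proof}
The cells $c$ and $u$ are $T$-linear, $i*i^+=im$ and $u\eta=ie$. By Lemma \ref{lem:gen} the monoid axioms can be checked on the generating cells. They hold because
\begin{align*}
(i*i^+)*i^{++}&=im*i^+\mu=im(m\odot\mu),\\
i*(i^+*i^{++})&=i*i^+Tm=im(B\odot Tm),\\
u\eta*i&=ie*i^+\eta=im(e\odot\eta)=i,\\
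i*u&=i*i^+Te=im(B\odot Te)=i.
\end{align*}

Write $\cD=(Y,D)$. The $T$-linear maps $TX\to Y$ are the maps $f_0^+$ for unique $f_0\colon X\to Y$. By Lemma \ref{lem:gen}, $F\mapsto f:=Fi$ is a bijection from the $T$-linear cells $L\to D$ over $(f_0^+,f_0^+)$ to the cells $B\to D$ over $(f_0,f_0^+)$. Testing on $i\odot i^+$ shows that $Fc=F*F$ is equivalent to $fm=f*f^+$. Since $Fu=(fe)^+$, the equation $Fu=1_{F_0}$ is equivalent to $fe=1_{f_0}$.

A 2-morphism between strict functors $F,F'$ is a $T$-linear arrow $\tau$ with $\tau*F=F'*\tau$. The $T$-linear arrows are the $\theta^+$ for unique $\theta=\tau\eta$. Testing the equation on $i$ turns it into $\theta*f=f'*\theta^+$.
\end{proof}

\section{2-functors}

\subsection{The 2-category $\GrCat T$ and the smash 2-functor}

For $f\in\Rep(\cB,\cB'\#T)$ let $f\#T\colon\cB\#T\to\cB'\#T$ be the strict functor with $(f\#T)i=f$. For a morphism $\theta$ of such representations put $\theta\#T:=\theta^+$.

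\begin{dfn}\label{dfn:GrCat}
The 2-category $\GrCat T$ consists of the following.
\begin{itemize}
\item Its objects are the $T$-graded categories.
\item Its Hom categories are $\GrCat T(\cB,\cB'):=\Rep(\cB,\cB'\#T)$. Their objects are called \emph{degree-preserving functors}.
\item Compositions are transported from $\Cat T$ by Proposition \ref{prp:smash}. Thus the identity of $\cB$ is $i$, and the composite of $f$ and $f'$ is $(f'\#T)f$.
\end{itemize}
A degree-preserving functor is \emph{strict} if it equals $iW$ for a homomorphism $W\colon\cB\to\cB'$.
\end{dfn}

We obtain a 2-functor $?\#T\colon\GrCat T\to\Cat T$, which maps $\GrCat T(\cB,\cB')$ isomorphically onto $\Str(\cB\#T,\cB'\#T)$. The map $f_0\colon X\to TX'$ combines a map on objects with a degree adjuster in the sense of \cite{Asa}. Descriptions that do not mention smash products are given in Example \ref{exm:group} and Proposition \ref{prp:explicit}.

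\subsection{Main theorem}

Let $X$ be a $T$-object and $p\colon X(1,a)\to X$ the cartesian cell over $(1,a)$. Since $p^+$ lies over $(a,a\mu)$, there is a unique cell
\[
\gamma_X\colon T(X(1,a))\to X(1,a)\quad\text{over }(a,\mu)\quad\text{with }p\gamma_X=p^+.
\]

\begin{dfn}\label{dfn:Galois}
$T$ is \emph{Galois} if $\gamma_X$ is exact for every $T$-object $X$.
\end{dfn}

For the trivial action of a bialgebra, the mate of $\gamma_X$ is the Galois map $g\ox h\mapsto g_1\ox g_2h$, whence the name.

\begin{thm}\label{thm:main}
Let $T$ be an admissible monad on an equipment. The orbit category construction extends to a $2$-functor $?/T\colon\Cat T\to\GrCat T$, strictly left $2$-adjoint to $?\#T$, with strictly $2$-natural unit and counit
\[
\ep_\cC\colon\cC\to(\cC/T)\#T,\qquad \omega'_\cB\colon(\cB\#T)/T\to\cB.
\]
There are strict equivariant functors $\ep'_\cC$ and strict degree-preserving functors $\omega_\cB$ such that
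\begin{equation}\label{eq:retract}
\ep'_\cC\ep_\cC=\id_\cC,\qquad \omega'_\cB\omega_\cB=\id_\cB.
\end{equation}
Moreover the following are equivalent.
\begin{enumerate}
\item $T$ is Galois.
\item For every equivariant functor $(E,\rho)$ the arrow $\rho$ is invertible.
\item $\ep_\cC\ep'_\cC\cong\id$ in $\Cat T$ and $\omega_\cB\omega'_\cB\cong\id$ in $\GrCat T$, for all $\cC$ and $\cB$.
\item $?/T$ is a biequivalence.
\item $?\#T$ is a biequivalence.
\end{enumerate}
In this case $?/T$ and $?\#T$ are quasi-inverse to each other.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The unit $\ep$ and the counit $\omega'$}

Let $\ep_\cC:=(ij,i\psi)$ be the equivariant functor that corresponds under Proposition \ref{prp:orbit} to the representation $i$ of $\cC/T$ in $(\cC/T)\#T$. By Propositions \ref{prp:orbit} and \ref{prp:smash}, composition with $\ep_\cC$ is an isomorphism
\begin{equation}\label{eq:class}
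\Str((\cC/T)\#T,\cD)\cong\Cat T(\cC,\cD).
\end{equation}
For $\cD=\cB\#T$ this says that
\[
\GrCat T(\cC/T,\cB)\longrightarrow\Cat T(\cC,\cB\#T),\qquad f\longmapsto(f\#T)\ep_\cC,
\]
is an isomorphism of categories for every $\cB$. Hence $?/T$ extends uniquely to a strict left 2-adjoint of $?\#T$ with unit $\ep$. The counit corresponds to the identity of $\cB\#T$, so
\[
\omega'_\cB=p\in\Rep((\cB\#T)/T,\cB\#T).
\]

\subsection{The functors $\ep'$ and $\omega$}

Let $\ep'_\cC\colon(\cC/T)\#T\to\cC$ be the strict functor with $\ep'_\cC i=p$. Its underlying map is $a$, and $\ep'_\cC\ep_\cC=(pj,p\psi)=\id_\cC$. Note that $\omega'_\cB\#T=\ep'_{\cB\#T}$.

The cell $i\colon B\to L$ lies over $(\eta,\mu\,T\eta)$. Hence $i=pW$ for a unique $W\colon B\to L(1,\mu)$ over $(\eta,T\eta)$. The equalities
\[
pWm=i*i^+=pm(W\odot TW),\qquad pWe=u\eta=pe\eta
\]
show that $W$ is a homomorphism $\cB\to(\cB\#T)/T$. Let $\omega_\cB$ be the associated strict degree-preserving functor. Then $\omega'_\cB\omega_\cB=pW=i$, which is the identity of $\cB$. This proves \eqref{eq:retract}.

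\subsection{Two lemmas}

Write $\ep_\cC=(J,\Theta_\cC)$. Thus $\Theta_\cC$ is an arrow $1\to\eta a$ of $(\cC/T)\#T$, and $\ep'_\cC\Theta_\cC=1_a$.

\begin{lem}\label{lem:Theta}
$\Theta_\cC$ is a $2$-morphism $\id\To\ep_\cC\ep'_\cC$ in $\Cat T$.
\end{lem}

\begin{proof}
We have $\ep\ep'=(J\ep',\Theta\,Ta)$. The compatibility of $\Theta$ with the actions reads $\Theta\mu=\Theta\,Ta*\Theta^+$, which is part of \eqref{eq:equiv} for $\ep$. Naturality reads $\Theta*\id_L=J\ep'*\Theta$. After composition with the opcartesian cell $\kappa=i^+$ it becomes $\Theta*i^+=Jp^+*\Theta\mu$. This is \eqref{eq:key} for $f=i$.
\end{proof}

A $T$-object $X$ gives a \emph{discrete} $T$-category $(X,X)$, which we also denote by $X$.

\begin{lem}\label{lem:discrete}
$\gamma_X$ is exact if and only if $\ep'_X$ is fully faithful.
\end{lem}

\begin{proof}
For $\cC=X$ we have $B=X(1,a)$, so the mate of $\gamma_X$ is a cell $\hat\gamma_X\colon L\to B(a,1)=X(a,a)$. Let $q\colon X(a,a)\to X$ be the cartesian cell. Both $q\hat\gamma_X$ and $\ep'_X$ lie over $(a,a)$, and both give $p^+$ when composed with $\kappa$. Hence $\ep'_X=q\hat\gamma_X$, which is cartesian exactly when $\hat\gamma_X$ is invertible.
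\end{proof}

\subsection{Equivalence of the five conditions}

\subsubsection*{$(1)\Rightarrow(2)$}
Let $(E,\rho)\colon\cC\to\cD$ be an equivariant functor with $\cC=(X,C)$. By Lemma \ref{lem:discrete}, $\ep'_X$ is fully faithful. Since $\ep'_X\Theta_X=1_a$, Lemma \ref{lem:ff}(2) shows that $\Theta_X$ is invertible. The unit $u$ is a strict functor $X\to\cC$. By \eqref{eq:class} the composite $(Eu,\rho)\colon X\to\cD$ equals $F\ep_X$ for a strict functor $F$. Hence $\rho=F\Theta_X$ is invertible.

\subsubsection*{$(2)\Rightarrow(3)$}
By (2) applied to $\ep_\cC$, the 2-morphism of Lemma \ref{lem:Theta} is invertible. Now take $\cC=\cB\#T$, and put $q:=\omega'_\cB\#T=\ep'_\cC$ and $s:=\omega_\cB\#T$. As $qs=\id$, we obtain
\[
sq\cong\ep_\cC qsq=\ep_\cC q\cong\id
\]
in $\Cat T$. Both $sq$ and $\id$ are strict. By Proposition \ref{prp:smash} this isomorphism therefore comes from an isomorphism $\omega_\cB\omega'_\cB\cong\id$ in $\GrCat T$.

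\subsubsection*{$(3)\Rightarrow(4),(5)$}
By \eqref{eq:retract} and (3), all components of the unit and the counit are equivalences. Hence the two 2-functors are mutually quasi-inverse biequivalences, and $\ep'$ and $\omega$ extend to pseudonatural quasi-inverses of $\ep$ and $\omega'$.

\subsubsection*{$(4)\Rightarrow(1)$ and $(5)\Rightarrow(1)$}
We first show that every $\ep_\cC$ is an equivalence. Under the adjunction, the action of $?/T$ on $\Cat T(\cC',\cC)$ is composition with $\ep_\cC$. So in case (4) the assertion follows from the Yoneda lemma. In case (5) the dual argument shows that every $\omega'_\cB$ is an equivalence. By a triangle identity so is every $\ep_{\cB\#T}$. Each $\cC$ is equivalent to some $\cB\#T$, so the naturality of $\ep$ gives the assertion.

By \eqref{eq:retract}, $\ep'_X$ is now an equivalence for every $T$-object $X$. Lemmas \ref{lem:ff}(1) and \ref{lem:discrete} show that $T$ is Galois. \qed

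\section{Pseudo-actions}

Let $\PsCat T$ be the 2-category of pseudo-algebras and pseudo-morphisms for the 2-monad $T$ on $\mathbf{Cat}(\XX)$ (see \cite{La}). An object is a category $\cC=(X,C)$ with a functor $a\colon T\cC\to\cC$ and natural isomorphisms $\sigma\colon a\,Ta\To a\mu$ and $\tau\colon\id\To a\eta$ such that
\begin{equation}\label{eq:pseudo}
\sigma\mu_{TX}*\sigma\,T^2a=\sigma\,T\mu*\sigma^+,\qquad
\sigma\eta_{TX}*\tau a=1_a=\sigma\,T\eta*\tau^+.
\end{equation}
Here we still write $\phi^+=a\,T\phi$.

\begin{thm}\label{thm:pseudo}
If $T$ is Galois, then $?\#T\colon\GrCat T\to\PsCat T$ is a biequivalence.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}(2), $\Cat T$ is a full sub-2-category of $\PsCat T$. It remains to find a $T$-category equivalent to a given pseudo-algebra $\cC$. We follow \cite{Po}.

Let $q\colon C(a,a)\to C$ be the cartesian cell. There is a unique category structure on $\cC':=(TX,C(a,a))$ for which $q$ is a functor. For an invertible arrow $\theta$ write $[\theta]\phi:=\theta*\phi*\theta^{-1}$. Since $[\sigma]q^+$ is a functor over $(a\mu,a\mu)$, there is a unique functor $a'\colon T\cC'\to\cC'$ over $(\mu,\mu)$ with $qa'=[\sigma]q^+$. The naturality of $\sigma$ and $\tau$ gives
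\begin{gather*}
qa'\,Ta'=[\sigma\,T\mu*\sigma^+]q^{++},\qquad
qa'\mu=[\sigma\mu_{TX}*\sigma\,T^2a]q^{++},\\
qa'\eta=[\sigma\eta_{TX}*\tau a]q.
\end{gather*}
By \eqref{eq:pseudo} and because $q$ is cartesian, $a'$ is a strict action. The first two equalities in \eqref{eq:pseudo} are also the axioms for $(q,\sigma)\colon\cC'\to\cC$ to be a pseudo-morphism.

Define a functor $E\colon\cC\to\cC'$ over $(\eta,\eta)$ by $qE=[\tau]\id_C$. Then $qE\cong\id$. The resulting isomorphism $qEq\cong q$ lifts to $Eq\cong\id$, as $q$ is fully faithful. So $q$ is an equivalence in $\mathbf{Cat}(\XX)$. By doctrinal adjunction (see \cite{Ke,La}), a pseudo-morphism whose underlying 1-morphism is an equivalence is itself an equivalence.
\end{proof}

\section{Groups and groupoids}

Let $\cV$ be as in Example \ref{exm:equip}(1), and let $I$ be a small category with object set $I_0$. On the equipment $\Mat(\cV)^{I_0}$ define $T_I$ by
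\[
(T_IX)_w:=\{(g,x)\mid g\colon v\to w\text{ in }I,\ x\in X_v\},
\]
and let $(T_IM)_w((g,y),(g',x))$ be $M_v(y,x)$ if $g=g'\colon v\to w$, and the initial object $0$ otherwise. This is a strong double functor, and the identities and the composition of $I$ make it a monad. The $T_I$-categories are the functors from $I$ to small $\cV$-categories. The $T_I$-graded categories are the $I$-graded $\cV$-categories, with $\cB^g(x,y)=B_w(y,(g,x))$.

\begin{thm}\label{thm:groupoid}
$T_I$ is admissible, and it is Galois if $I$ is a groupoid. If $\cV$ is the category of modules, or of complexes, over a commutative ring $\kk\ne0$, then $?/T_I$ is a biequivalence if and only if $I$ is a groupoid.
\end{thm}

\begin{proof}
Consider the component of the mate of $\mu_M$ at $((h,g,y),(l,x))$. Its domain is a coproduct over the factorizations $l=h'g'$, in which only $(h',g')=(h,g)$ can contribute. So it is the identity of $M(y,x)$ if $l=hg$, and the identity of $0$ otherwise. Thus $T_I$ is admissible.

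A $T_I$-object is a functor $X\colon I\to\mathbf{Set}$. The component of $\hat\gamma_X$ at $((h,y),(l,x))$ is $0\to0$ unless $hy=lx$. If $hy=lx$, it is the codiagonal
\[
\coprod_{g\,:\ hg=l,\ gx=y}\one\longrightarrow\one.
\]
In a groupoid the only index is $g=h^{-1}l$, so $T_I$ is Galois.

Conversely, let $\cV$ be as in the last statement and let $T_I$ be Galois. The index sets above are then nonempty. Taking for $X$ the terminal functor and for $l$ an identity, we see that every morphism $h$ has a right inverse. So $I$ is a groupoid. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{exm}\label{exm:group}
Let $I=G$ be a group and $\cV$ the category of $\kk$-modules. Our constructions give
\[
(\cC/G)^g(x,y)=\cC(gx,y),\qquad L((h,y),(l,x))=\cB^{h^{-1}l}(x,y).
\]
These are the orbit category, in its direct sum form, and the smash product of \cite{Asa}. For $f\in\Rep(\cB,\cB'\#G)$ write $f_0(x)=(r_x,Fx)$. Then $f$ is a functor $F$ with
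\[
F(\cB^g(x,y))\subseteq\cB'^{\,r_y^{-1}gr_x}(Fx,Fy).
\]
A morphism $(F,r)\to(F',r')$ is a natural transformation whose component at $x$ has degree $r_x'^{-1}r_x$, and a composite has the adjuster $r_xr'_{Fx}$. So Definition \ref{dfn:GrCat} gives the 2-category $\GrCat G$ of \cite{Asa}. By Theorem \ref{thm:main}(2), Definition \ref{dfn:TCat} gives $\Cat G$. Thus Theorem \ref{thm:main} contains \cite[Theorem 7.5]{Asa}, including its strictness statements.
\end{exm}

\begin{rmk}
Biequivalence cannot be improved to strict 2-equivalence, already for a group $G\ne1$. The underlying category of $\Cat G$ has a terminal object, namely one object with zero endomorphism ring. That of $\GrCat G$ has none. Indeed, if $(F,r)$ is a 1-morphism from the trivially graded algebra $\kk$ to $\cB$, then so is $(F,g)$ for every $g\in G$.
\end{rmk}

\section{Hopf monads and Hopf algebras}

In this section $\cV$ is a regular monoidal category and $\XX=\Comod(\cV)$.

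\subsection{Hopf monads}

We use the terminology of \cite{BLV}. A \emph{bimonad} is a monad $T$ on $\cV$ with an opmonoidal structure $T_2\colon T(M\ox N)\to TM\ox TN$, $T_0\colon T\one\to\one$ for which $\eta$ and $\mu$ are opmonoidal. Its modules form a monoidal category. For a $T$-module $(P,a)$ put
\[
\Phi_{M,P}:=(TM\ox a)T_2\colon T(M\ox P)\to TM\ox P.
\]
The bimonad is a \emph{left Hopf monad} if $\Phi_{M,P}$ is invertible for all $M$ and all free modules $P$. It is then invertible for every $P$, because $P$ is a coequalizer of free modules that splits in $\cV$.

A bimonad preserves comonoids, bicomodules and cells, and $T_2$ restricts to
\[
t_{M,N}\colon T(M\cx_XN)\to TM\cx_{TX}TN.
\]
If all $t_{M,N}$ are invertible, then $T$ is a monad on $\Comod(\cV)$ in the sense of section 2. Its $T$-objects and $T$-bimodules are the comonoids and bicomodules in the category of $T$-modules.

\begin{thm}\label{thm:monad}
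Let $T$ be a left Hopf monad on $\cV$ that preserves coreflexive equalizers and reflects isomorphisms. Then $T$ is an admissible Galois monad on $\Comod(\cV)$. Consequently $\GrCat T$, $\Cat T$ and $\PsCat T$ are biequivalent.
\end{thm}

\begin{proof}
We write $\lambda$ and $\delta$ for left and right coactions.

\begin{claim}
Let $A$ be a comonoid and $P$ a left $A$-comodule in the category of $T$-modules, and let $M$ be a right $A$-comodule in $\cV$. Give $TM$ the coaction $\Phi_{M,A}T\delta$. Then $\Phi_{M,P}$ restricts to an isomorphism $T(M\cx_AP)\to TM\cx_AP$.
\end{claim}

Since $\lambda$ is $T$-linear and $\Phi_{M,A\ox P}=(\Phi_{M,A}\ox P)\Phi_{M\ox A,P}$, we have
\begin{align*}
\Phi_{M,A\ox P}\,T(M\ox\lambda)&=(TM\ox\lambda)\Phi_{M,P},\\
\Phi_{M,A\ox P}\,T(\delta\ox P)&=(\Phi_{M,A}T\delta\ox P)\Phi_{M,P}.
\end{align*}
The pair $(M\ox\lambda,\ \delta\ox P)$ is coreflexive, so $T$ preserves its equalizer. The claim follows.

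\begin{claim}
Every $t_{M,N}$ is invertible.
\end{claim}

Regard the right $X$-comodule $M$ as a $TX$-comodule through $\eta_X$. Then $M\ox\eta_N$ restricts to
\[
\nu_{M,N}\colon M\cx_XN\to M\cx_{TX}TN.
\]
We have $\Phi_{M,TN}T(M\ox\eta_N)=T_2$, and likewise with $X$ in place of $N$. So $t_{M,N}$ is $T\nu_{M,N}$ followed by the isomorphism of Claim 1 for $A=TX$ and $P=TN$. Now $t_{X,N}$ is invertible, being the identity of $TN$ up to the unit constraints. As $T$ reflects isomorphisms, $\nu_{X,N}$ is invertible. Hence so are $\nu_{M,N}=M\cx_X\nu_{X,N}$ and $t_{M,N}$.

\begin{claim}
The action cell $a\colon TP\to P$ of every $T$-bimodule $P$ is exact.
\end{claim}

Let $A$ be the comonoid coacting on the left. The mate of $a$ is $\Phi_{A,P}T\lambda\colon TP\to TA\cx_AP$. It is invertible by Claim 1 for $M=A$.

Claim 3 for $P=TM$ shows that $T$ is admissible. For a $T$-object $X$, the bimodule $X(1,a)$ is $TX$ with left coaction $(a\ox TX)\Delta$ and right coaction $\Delta$, and $p=a$. It is a $T$-bimodule with action $\mu$. Since $p\mu=a\,Ta=p^+$, this action cell is $\gamma_X$. By Claim 3, $T$ is Galois. The last statement follows from Theorems \ref{thm:main} and \ref{thm:pseudo}.
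\end{proof}

\begin{exm}\label{exm:Hopf}
(1) Let $\cV$ be braided and $H$ a Hopf monoid in $\cV$, with antipode $S$. Then $H\ox{?}$ is a left Hopf monad \cite{BLV}. For vector spaces $\Phi$ is $h\ox v\ox w\mapsto h_1\ox v\ox h_2w$, with inverse $h\ox v\ox w\mapsto h_1\ox v\ox S(h_2)w$. The functor $H\ox{?}$ preserves coreflexive equalizers by regularity. It reflects isomorphisms because the identity functor is a retract of it.

(2) Let $H$ be a Hopf category over a field \cite{BCV}, with object set $I_0$ and coalgebras $H(v,w)$ of morphisms $v\to w$. The same formulas and arguments apply to the monad $(TM)_w=\bigoplus_vH(v,w)\ox M_v$ on $I_0$-indexed families of vector spaces.
\end{exm}

\subsection{Proof of Theorem \ref{thm:Hopf}}

Let $H$ be a bialgebra with counit $\epsilon$, let $\cV$ be the category of vector spaces, and let $T=H\ox{?}$. We write $H$ for $T$ in $\Cat T$, $?/T$, and so on. There are canonical isomorphisms
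\begin{align*}
(H\ox M)\cx_{H\ox X}(H\ox N)&\cong(H\cx_HH)\ox(M\cx_XN)\cong H\ox(M\cx_XN),\\
(H\ox H\ox Y)\cx_{H\ox Y}(H\ox M)&\cong((H\ox H)\cx_HH)\ox(Y\cx_YM)\cong H\ox H\ox M.
\end{align*}
The first is inverse to $t_{M,N}$, and the second to the mate of $\mu_M$. So $T$ is an admissible monad, and (1) follows from Theorem \ref{thm:main}.

If $H$ is a Hopf algebra, then Theorem \ref{thm:monad} and Example \ref{exm:Hopf}(1) give the biequivalences in (2) and (3).

Conversely, if $?/H$ or $?\#H$ is a biequivalence, then $T$ is Galois. Take $X=\kk$ with the action $\epsilon$. Then $X(1,a)=H$, the cell $\gamma_X$ is the multiplication, and its mate is
\[
H\ox H\to H\ox H,\qquad g\ox h\mapsto g_1\ox g_2h.
\]
The left colinear, right $H$-linear endomorphisms of $H\ox H$ are the maps $g\ox h\mapsto g_1\ox\alpha(g_2)h$ for unique linear $\alpha\colon H\to H$, and their composition corresponds to convolution. Hence $\id_H$ is convolution invertible, that is, $H$ has an antipode. \qed

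\subsection{Explicit form of the duality}\label{sub:explicit}

We keep the bialgebra $H$. An object of $\Cat H$ is an internal category $(X,C)$ in which $X$ and $C$ are left $H$-modules and all structure maps are $H$-linear. Its 1-morphisms and 2-morphisms are those of Definition \ref{dfn:TCat}. We now describe the graded side.

An \emph{$H$-comodule category} is an internal category $(X,B)$ with a right $H$-coaction $b\mapsto b_0\ox b_H$ on $B$ that commutes with both $X$-coactions, and for which the composition $B\cx_XB\to B$ and the unit $X\to B$ are $H$-colinear. Here $H$ coacts diagonally on $B\cx_XB$ and trivially on $X$. We write the three coactions together as
\[
b\mapsto b_{-1}\ox b_0\ox b_H\ox b_1\in X\ox B\ox H\ox X.
\]
Counits are applied to the factors not displayed.

\begin{prp}\label{prp:explicit}
\begin{enumerate}
\item The objects of $\GrCat H$ are the $H$-comodule categories.
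\item $\cB\#H=(H\ox X,H\ox B)$, where $H$ acts on the first factor, the coactions are
\[
h\ox b\mapsto(h_1\ox b_{-1})\ox(h_2\ox b_0)\ox(h_3b_H\ox b_1),
\]
and the composition is $(h\ox b)(h'\ox b')=\epsilon(h')h\ox bb'$.
\item The $1$-morphisms $\cB\to\cB'$ are the pairs $(F,r)$ of a functor $F$ and a coalgebra map $r\colon X\to H$ such that
\begin{align*}
r(x_1)\ox F_0(x_2)&=r(x_2)\ox F_0(x_1),\\
F(b_0)_0\ox r(b_{-1})F(b_0)_H&=F(b_0)\ox b_H\,r(b_1).
\end{align*}
They compose by $(F',r')(F,r)=(F'F,\ x\mapsto r(x_1)\,r'(F_0x_2))$.
\item The $2$-morphisms $(F,r)\To(F',r')$ are the natural transformations $\theta\colon F\To F'$ with
\[
\theta(x_2)_0\ox r'(x_1)\theta(x_2)_H=\theta(x_1)\ox r(x_2).
\]
They compose as natural transformations.
\end{enumerate}
\end{prp}

\begin{proof}
(1) A right coaction of $H\ox X$ on $B$ is a pair of commuting right coactions of $H$ and $X$. For every left $X$-comodule $N$, the map
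\begin{equation}\label{eq:drop}
B\ox\epsilon\ox N\colon B\cx_{H\ox X}(H\ox N)\to B\cx_XN
\end{equation}
is bijective, with inverse $b\ox n\mapsto b_0\ox b_H\ox n$. For $N=B$ it takes the right coaction of $B\odot TB$, pushed forward along $\mu$, to $b\ox b'\mapsto b_0\ox b'_0\ox b_Hb'_H\ox b'_1$. So $m$ and $e$ amount to $H$-colinear bicomodule maps $B\cx_XB\to B$ and $X\to B$. Since $\epsilon$ is an algebra map, \eqref{eq:drop} turns the axioms for $m$ and $e$ into the associative and unit laws.

(2) The cell $\kappa$ is the identity of $H\ox B$, with the right coaction pushed forward along $\mu$. The formulas for the action and the composition are $a\,T\kappa=\kappa\mu$ and $c(\kappa\odot\kappa\mu)=(im)^+=\kappa\,Tm$.

(3), (4) By (2), $Q:=\epsilon\ox B'$ is a functor $\cB'\#H\to\cB'$, and $Q\phi^+=\epsilon\ox Q\phi$ for every cell $\phi$ into $H\ox B'$. A coalgebra map $W\to H\ox X'$ is a pair of coalgebra maps $r\colon W\to H$, $x\colon W\to X'$ with $r(w_1)\ox x(w_2)=r(w_2)\ox x(w_1)$.

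Let $(s,y)$ and $(r,x)$ be two such pairs. We assert that $\phi\mapsto\chi:=Q\phi$ is a bijection from the cells $N\to H\ox B'$ over $((s,y),(r,x))$ to the cells $\chi\colon N\to B'$ over $(y,x)$ with
\begin{equation}\label{eq:deg}
\chi(n_0)_0\ox s(n_{-1})\chi(n_0)_H=\chi(n_0)\ox r(n_1).
\end{equation}
Indeed, a map is colinear for $H\ox X'$ exactly when it is colinear for $H$ and for $X'$. Left $H$-colinearity of $\phi$ means that $\phi(n)=s(n_{-1})\ox\chi(n_0)$. For such $\phi$, the two $X'$-colinearities are equivalent to those of $\chi$; on the left this uses the commutation of $s$ and $y$. By (2), right $H$-colinearity of $\phi$ is equivalent to \eqref{eq:deg}.

Apply this to a cell $f$ over $(f_0,f_0^+)$, where $f_0=(r,F_0)$ and
\[
f_0^+(h\ox x)=h\,r(x_1)\ox F_0(x_2).
\]
Then \eqref{eq:deg} for $F:=Qf$ is the second equation in (3). For an arrow $f_0\to f'_0$ it is the equation in (4). By the injectivity of $\phi\mapsto Qf$ on cells over a fixed pair of maps, the equations defining representations and their morphisms may be tested after applying $Q$. By \eqref{eq:drop} they then say that $F$ is a functor and that the image of the arrow is a natural transformation. The composition rules follow from the formula for $f_0^+$, from $Q(f\#H)=FQ$ and from $Q\theta^+=\epsilon\ox Q\theta$.
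\end{proof}

Regard an algebra $A$ as the category $(\kk,A)$. Let $M_H(A)$ be the category $(H,\ H\ox A\ox H)$ with the outer coactions and the composition
\[
(g\ox s\ox h)(g'\ox s'\ox h')=\epsilon(h)\epsilon(g')\,g\ox ss'\ox h'.
\]
Its bimodule is $A(\epsilon,\epsilon)$. Hence every category with coalgebra of objects $H$ and a fully faithful functor to $A$ is isomorphic to $M_H(A)$. For $H=\kk G$ it is the category with object set $G$ and all Hom modules equal to $A$.

\begin{cor}\label{cor:matrix}
Let $H$ be any Hopf algebra, $A$ a left $H$-module algebra, and $B$ a right $H$-comodule algebra. Then $A/H$ is the algebra $A*H=A\ox H$ with $(s\ox h)(s'\ox h')=s(h_1s')\ox h_2h'$, and there are isomorphisms of internal categories
\[
(A*H)\#H\cong M_H(A),\qquad (B\#H)/H\cong M_H(B).
\]
\end{cor}

\begin{proof}
We have $A(1,a)=A\ox H$, with coaction $A\ox\Delta$ and $p=A\ox\epsilon$. By \eqref{eq:drop}, the equation $pm=p*p^+$ reads $p((s\ox h)(s'\ox h'))=s(hs')\epsilon(h')$. The $H$-colinearity of the product then gives the stated formula.

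By Theorem \ref{thm:main} and Proposition \ref{prp:explicit}, the functors underlying $\ep'_A$ and $\omega'_B$ are equivalences of internal categories. They are fully faithful by Lemma \ref{lem:ff}(1), and their domains have $H$ as coalgebra of objects.
\end{proof}

\begin{rmk}\label{rmk:forced}
Unless the Hopf algebra $H$ is a group algebra, smash products leave the class of ordinary $\kk$-categories, even up to equivalence. Indeed, $\kk\#H$ is the discrete category $(H,H)$. Suppose that it is equivalent to a $\kk$-category with object set $Z$. Then there is an invertible arrow $\theta\colon f\to\id_H$, where the coalgebra map $f\colon H\to H$ factors through $\kk Z$. The functional $\alpha:=\epsilon\theta$ is convolution invertible, and $h_1\alpha(h_2)=\theta(h)=\alpha(h_1)f(h_2)$. So $h=\alpha(h_1)f(h_2)\alpha^{-1}(h_3)$ lies in the image of $f$. Hence $H$ is spanned by group-like elements.
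\end{rmk}

\end{document}
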